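\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ot}{\overline{\tau}}
\newcommand{\oT}{\overline{T}}
\newcommand{\tT}{\widetilde{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Disjoint geodesics with prescribed endpoints\\ in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider first-passage percolation on $\Z^d$, $d\ge2$, with i.i.d.\ edge times distributed as $\tau$, where $\P[\tau=0]<p_c(\Z^d)$.
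Durieu, Gou\'er\'e and Jacquet proved that two pairs of neighbouring vertices, at distance $n$ along an axis, are joined by disjoint geodesics with probability at least $Cn^{-2d}$.
We replace $2d$ by $2$, in every dimension and in every direction.
The bound holds for all laws if the endpoints may be moved within a unit square, and for exactly prescribed endpoints for a class which contains all non-constant bounded laws and the exponential law.
For the integer-valued laws of this class, it also holds for two disjoint geodesics between the same two vertices.
On average over a segment of endpoints we obtain the exponent $1$.
\end{abstract}

\section{Introduction}

\subsection{First-passage percolation}

Fix $d\ge2$ and a random variable $\tau$ with values in $[0,+\infty)$.
Each nearest-neighbour edge $e$ of $\Z^d$ carries an independent copy $\tau(e)$ of $\tau$.
The time $\tau(\pi)$ of a path $\pi$ is the sum of the times of its edges.
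For finite non-empty sets $A,B\subset\Z^d$, let
\[
T(A,B)=\inf\{\tau(\pi):\pi\text{ is a path from a vertex of $A$ to a vertex of $B$}\}.
\]
A geodesic from $A$ to $B$ is a self-avoiding path attaining this infimum, and $\Gamma(A,B)$ is the set of these geodesics.
We identify a vertex with the corresponding singleton.
The model goes back to Hammersley and Welsh \cite{HW}; see \cite{50,Kesten} for general accounts.

We always assume
\begin{equation}\label{e:running}
\P[\tau=0]<p_c(\Z^d),
\end{equation}
where $p_c(\Z^d)$ is the critical parameter of bond percolation.
By \cite[Proposition 5.8]{Kesten}, almost surely only finitely many self-avoiding paths from a given vertex have time below a given value.
Hence every $\Gamma(A,B)$ is finite and non-empty.

\subsection{Further notations}

We write $|x|$ for the $\ell^1$ norm, $x\sim y$ when $|x-y|=1$, and $\len(\pi)$ for the number of edges of a path.
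Unless otherwise stated, balls and distances refer to $|\cdot|$.
Two paths are disjoint if they have no common vertex.
The set $\partial A$ consists of the vertices of $A$ having a neighbour outside $A$.
With $(e_i)$ the canonical basis, we put $\square=\{0,e_1,e_2,e_1+e_2\}$.
Finally, let
\begin{align*}
\cD(a,b;a',b')&=\{\text{some }\gamma\in\Gamma(a,b)\text{ and }\gamma'\in\Gamma(a',b')\text{ are disjoint}\},\\
p(x)&=\P[\cD(0,x;e_2,x+e_2)],\\
q(x)&=\P[\text{some }\gamma,\gamma'\in\Gamma(0,x)\text{ have only $0$ and $x$ in common}].
\end{align*}

\subsection{Main results}

Durieu, Gou\'er\'e and Jacquet \cite{DGJ} proved that $p(ne_1)\ge Cn^{-2d}$ under \eqref{e:running}, and that $q(ne_1)\ge Cn^{-2d}$ if moreover the support of $\tau$ is $\{0,1,\dots,S\}$ for some $S\ge1$.
Our bounds have exponents which do not depend on $d$, and they apply to all distant endpoints.
Some of them use the following condition on the tail of $\tau$:
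\begin{equation}\label{e:tail}
\text{there exists $\kappa>0$ such that }\P[\tau>t+\kappa]\le\tfrac12\,\P[\tau>t]\text{ for all }t\ge0.
\end{equation}
All bounded laws satisfy it, and so do the exponential, gamma, geometric and Poisson laws.

\begin{theorem}\label{t:neighbor}
Assume \eqref{e:running}. There exist $C>0$ and $n_0$, depending only on $d$ and the law of $\tau$, with the following properties.
\begin{enumerate}
\item For every $x\in\Z^d$ with $|x|\ge n_0$, there are $a\sim a'$ and $b\sim b'$ in $\square$ such that
\[
\P[\cD(a,x+b;a',x+b')]\ge\frac{C}{|x|^2}.
\]
\item If $\tau$ is not constant and satisfies \eqref{e:tail}, then for every $x\in\Z^d$ with $|x|\ge n_0$,
\[
p(x)\ge\frac{C}{|x|^2}.
\]
\item For every $n\ge n_0$,
\[
\frac1{4n+1}\sum_{j=-2n}^{2n}p(ne_1+je_2)\ge\frac Cn.
\]
\end{enumerate}
\end{theorem}

The second theorem concerns geodesics with the same endpoints.

\begin{theorem}\label{t:same}
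Assume \eqref{e:running} and \eqref{e:tail}, and that $\tau$ is integer-valued and not constant.
There exist $C>0$ and $n_0$, depending only on $d$ and the law of $\tau$, with the following properties.
\begin{enumerate}
\item For every $x\in\Z^d$ with $|x|\ge n_0$,
\[
q(x)\ge\frac{C}{|x|^2}.
\]
\item For every $n\ge n_0$,
\[
\frac1{4n+1}\sum_{j=-2n}^{2n}q(ne_1+je_2)\ge\frac Cn.
\]
\end{enumerate}
\end{theorem}

\subsection{Comments}

\paragraph{Comparison with the earlier bounds.}
The exponent $2d$ of \cite{DGJ} comes from gluing two independent half-spaces along a hyperplane, a method tied to the axis direction.
We know of no earlier polynomial lower bound for an arbitrary prescribed $x$.

The same paper gives bounds of order $n^{-(d-1)}$ for unspecified endpoints of supremum norm $n$.
The last items of our theorems provide an $x$ with $n\le\|x\|_\infty\le2n$ for which the probability is at least $C/n$.
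This is the same order when $d=2$ and a larger one when $d\ge3$, although the norm of $x$ is fixed only up to a factor $2$.

\paragraph{Comments on the proofs.}
In \cite{DGJ}, the starting point of a point-to-hyperplane geodesic is moved along a line.
We translate both endpoints of a point-to-point geodesic by the same vector $z$, and let $z$ range over a two-dimensional square of side of order $|x|$.
If geodesics with nearby endpoints always met, we could build from them a closed path which winds once around the centre of the square and uses each edge an even number of times.
No such path exists, so one of the $O(|x|^2)$ unit squares carries disjoint geodesics.
This short argument gives Item 1 of Theorem \ref{t:neighbor}.

To prescribe the endpoints exactly, we run the same argument for geodesics between balls of a large fixed radius.
We then change the times inside the balls, in the spirit of van den Berg and Kesten \cite{BK}.
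Creating a tie by a local change is an idea from \cite{DGJ}.

\paragraph{Comments on the assumptions.}
Constant laws have to be excluded from the bounds on $p(x)$ and $q(x)$, since they give $p(ne_2)=q(ne_1)=0$ for $n\ge2$.
It is asked in \cite{DGJ} for which laws $q$ admits a polynomial lower bound.
Theorem \ref{t:same} is a partial answer.
By scaling, it covers every non-constant law satisfying \eqref{e:running} whose support is a finite set of rational numbers.

\paragraph{Open questions.}
In the plane, the polymer computation of \cite{DL} suggests that $p(ne_1)$ has order $1/n$.
We reach this order only on average, and not for each endpoint.
We also do not know how to remove \eqref{e:tail} from Item 2 of Theorem \ref{t:neighbor}, or how to bound $q(x)$ for a support such as $\{1,\sqrt2\}$.

\paragraph{Related results.}
Dembin, Elboim and Peled \cite{DEP} prove a polynomial upper bound on $p(ne_1)$ in the plane, under assumptions on the law and on the limit shape.

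We detect disjointness through a mixed second difference of passage times, which is a known device.
De Luca and Le Doussal \cite{DL} use it to compute the mean non-crossing probability of two continuum polymers.
Bates, Ganguly and Hammond \cite{BGH} use it to describe the endpoints of disjoint geodesics in the directed landscape.
Our averaged bounds combine it with the averaging of increments of Garet and Marchand \cite{GM} and Hoffman \cite{Hoffman}.
As in \cite{DGJ}, we avoid moment assumptions by using the regularized times of Cerf and Th\'eret \cite{CT}.

\section{Proof of Items 1 and 3 of Theorem \ref{t:neighbor}}

\subsection{Some preliminary results}

We quote two results, both valid under \eqref{e:running} alone.

\begin{lemma}[{\cite[Theorem 6.2]{ADH}}]\label{l:diam}
There exist $C_1,C_2>0$ such that, for $|x|$ large enough, all the geodesics from $0$ to $x$ stay within distance $C_2|x|$ of $0$ with probability at least $1-e^{-C_1|x|}$.
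\end{lemma}

Take $H$ so large that the edges with time at most $H$ have an infinite cluster which contains $0$ with probability at least $47/48$.
Let $\widetilde x$ be the vertex of this cluster closest to $x$, with a translation-invariant rule for ties.
Set $\tT(x,y)=T(\widetilde x,\widetilde y)$.

\begin{lemma}[\cite{CT}; see {\cite[Appendix B]{DGJ}} for this form]\label{l:CT}
The times $\tT(x,y)$ are integrable, and there is a norm $\mu$ such that $\tT(0,x)/\mu(x)\to1$ in $L^1$ as $|x|\to\infty$.
\end{lemma}

Here $\mu(x)$ is the usual time constant, the limit in probability of $T(0,nx)/n$, so $\mu$ has the symmetries of the lattice.
Writing $\mu_1=\mu(e_1)>0$, we get by convexity
\begin{equation}\label{e:mu}
\mu(e_1\pm2e_2)\ge\mu(2e_2)=2\mu_1.
\end{equation}

Let $A,A',B,B'$ be finite non-empty sets, with $A\cup A'$ disjoint from $B\cup B'$.
We say that $(A,A';B,B')$ is \emph{split} if
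\begin{equation}\label{e:split}
T(A,B)+T(A',B')\le T(A,B')+T(A',B)
\end{equation}
and there exist disjoint $\gamma\in\Gamma(A,B)$ and $\gamma'\in\Gamma(A',B')$.
By convention, if $A=A'$ is a single vertex then $\gamma$ and $\gamma'$ may share this vertex, and likewise for $B$ and $B'$.
If $(A,A';B,B')$ is split, so are $(A',A;B',B)$ and $(B,B';A,A')$.

We now break ties between geodesics.
Fix deterministic positive numbers $\xi(e)$, one for each edge, and $\xi_-(A,v)$, $\xi_+(A,v)$, for each finite set $A$ and each $v\in A$.
Choose this countable family linearly independent over $\Q$.
To a path $\pi$ from $v\in A$ to $w\in B$ we give the cost
\[
\big(\tau(\pi),\ \xi_-(A,v)+\xi(\pi)+\xi_+(B,w)\big)\in\R^2,
\]
where $\xi(\pi)$ is the sum of $\xi$ along $\pi$.
We order $\R^2$ lexicographically.
Erasing a loop lowers the cost, and $\Gamma(A,B)$ is finite.
Hence the minimal cost $T^*(A,B)$ is attained by a geodesic, which we call $\gamma(A,B)$.
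Set
\[
\Sigma(A,A';B,B')=T^*(A,B')+T^*(A',B)-T^*(A,B)-T^*(A',B').
\]
This quantity is antisymmetric and additive in each of the two pairs. For instance,
\begin{equation}\label{e:additive}
\Sigma(A,A'';B,B')=\Sigma(A,A';B,B')+\Sigma(A',A'';B,B').
\end{equation}
Below, sums of paths are sums of their edge sets modulo $2$.

\begin{lemma}\label{l:sigma}
Let $A\ne A'$ and $B\ne B'$, and write $\Sigma=\Sigma(A,A';B,B')$.
\begin{enumerate}
\item If $\Sigma\ne0$, then $(A,A';B,B')$ or $(A,A';B',B)$ is split.
\item If $\Sigma=0$, then
\[
\gamma(A,B)+\gamma(A',B)=\gamma(A,B')+\gamma(A',B').
\]
Moreover $\gamma(A,B)$ has the same first vertex as $\gamma(A,B')$, and the same last vertex as $\gamma(A',B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, exchange $B$ and $B'$ if needed so that $\Sigma>0$.
The first coordinate of $\Sigma$ is then non-negative, which is \eqref{e:split}.
If $\gamma(A,B)$ and $\gamma(A',B')$ met, exchanging their final parts would give paths from $A$ to $B'$ and from $A'$ to $B$ with the same total cost.
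This would force $\Sigma\le0$.

For Item 2, the second coordinate of $\Sigma$ is an integer combination of the numbers $\xi,\xi_-,\xi_+$, so all its coefficients vanish.
The coefficients of $\xi(e)$, $\xi_-(A,v)$ and $\xi_+(B,w)$ give the three assertions.
\end{proof}

For a fixed integer $k\ge0$, write $Q(z)=\{w\in\Z^d:|w-z|\le k\}$.
Let $\Lambda_N=\{-N,\dots,N\}^2\times\{0\}^{d-2}$.
The exponent $2$ comes from the next proposition.

\begin{prop}\label{p:winding}
Fix $k\ge0$ and put $N=\lceil3C_2|x|\rceil$.
For $|x|$ large enough, the following has probability at least $1/2$: there exist $z\in\Lambda_N$, and $a\sim a'$ and $b\sim b'$ in $z+\square$, such that
\[
\Sigma\big(Q(a),Q(a');Q(x+b),Q(x+b')\big)\ne0.
\]
\end{prop}

\begin{proof}
Write $\gamma_{a,b}=\gamma(Q(a),Q(x+b))$.
By Lemma \ref{l:diam} and a union bound over $O(|x|^2)$ pairs of vertices, for $|x|$ large we have with probability at least $1/2$ that
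\begin{equation}\label{e:local}
\gamma_{a,b}\text{ stays within distance $N-3$ of $b$, for all $a,b\in\Lambda_N$ with }|a-b|\le1.
\end{equation}
Assume \eqref{e:local}, and assume for a contradiction that all the quantities in the statement vanish.

By additivity, they then vanish for any corners $a,a',b,b'$ of a common unit square of $\Lambda_N$, whether adjacent or not.
Lemma \ref{l:sigma} shows that, as long as all indices are corners of one unit square,
\begin{itemize}
\item[(a)] $\gamma_{a,b}+\gamma_{a',b}$ does not depend on $b$;
\item[(b)] the first vertex of $\gamma_{a,b}$ does not depend on $b$, and its last vertex does not depend on $a$.
\end{itemize}
For an edge $\{a,a'\}$ of $\Lambda_N$, set $\omega(a,a')=\gamma_{a,a}+\gamma_{a',a}$.
By (a), $\omega(a,a')=\gamma_{a,b}+\gamma_{a',b}$ for every corner $b$ of a unit square of $\Lambda_N$ with side $\{a,a'\}$.
In particular $\omega$ is symmetric.
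Using the same $b$ for the four sides of a unit square, we see that the sum of $\omega$ over these sides is zero.
Now sum over all unit squares. Each interior edge appears twice, so
\begin{equation}\label{e:even}
\sum_{i=0}^{8N-1}\big(\gamma_{z_i,z_i}+\gamma_{z_{i+1},z_i}\big)=0,
\end{equation}
where $z_0,z_1,\dots,z_{8N}=z_0$ is the circuit which bounds $\Lambda_N$.

Let $W_i$ be the path which follows $\gamma_{z_i,z_i}$ forwards and then $\gamma_{z_{i+1},z_i}$ backwards.
By (b), this is indeed a path, and $W_0,\dots,W_{8N-1}$ concatenate into a closed path $W$.
By \eqref{e:even}, $W$ uses every edge an even number of times.

Project $W$ onto the first two coordinates.
By \eqref{e:local}, each $W_i$ stays within distance $N-3$ of $z_i$.
So the linear homotopy which takes the projection of each $W_i$ to the segment $[z_i,z_{i+1}]$ avoids $(\frac12,\frac12)$.
The projection of $W$ therefore winds once around this point, and it crosses the half-line $[\frac12,\infty)\times\{\frac12\}$ an odd number of times.
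Thus some edge is used by $W$ an odd number of times, a contradiction.
\end{proof}

\subsection{Proof of Item 1 of Theorem \ref{t:neighbor}}

Apply Proposition \ref{p:winding} with $k=0$, and then Item 1 of Lemma \ref{l:sigma}.
With probability at least $1/2$, the event $\cD(z+a,z+x+b;z+a',z+x+b')$ occurs for some $z\in\Lambda_N$ and some $a\sim a'$, $b\sim b'$ in $\square$.
The probability of this event does not depend on $z$, and there are $64$ choices of $(a,a',b,b')$.
For one of these choices it is therefore at least $1/(128(2N+1)^2)$. \qed

\subsection{Proof of Item 3 of Theorem \ref{t:neighbor}}\label{s:average}

Write $x_j=ne_1+je_2$.
By Lemma \ref{l:CT} we can fix an integer $L\ge1$ with $\E|\tT(0,Le_2)-L\mu_1|\le L\mu_1/6$.
Set
\[
\beta_j=T(0,x_j)-T(Le_2,x_j),\qquad\widetilde\beta_j=\tT(0,x_j)-\tT(Le_2,x_j).
\]
With $\psi(j)=\E[\tT(0,x_j)]$, stationarity gives $\E[\widetilde\beta_j]=\psi(j)-\psi(j-L)$.
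Let $J=L\lfloor2n/L\rfloor$.
By Lemma \ref{l:CT} and \eqref{e:mu}, $\psi(\pm J)-\psi(0)\ge n\mu_1-o(n)$.
Each of these two differences telescopes into at most $2n/L$ terms.
Hence, for large $n$, there are $j_-,j_+$ with $-J+L\le j_-\le0<j_+\le J$ and
\[
\E[\widetilde\beta_{j_-}]\le-L\mu_1/3,\qquad\E[\widetilde\beta_{j_+}]\ge L\mu_1/3.
\]
The variable $X=\widetilde\beta_{j_+}-\widetilde\beta_{j_-}$ is at most $2\tT(0,Le_2)$, so
\[
2L\mu_1/3\le\E[X]\le2L\mu_1\,\P[X>0]+L\mu_1/3.
\]
Thus $\P[X>0]\ge1/6$.
The four vertices involved all belong to the infinite cluster with probability at least $11/12$.
It follows that $\P[\beta_{j_+}>\beta_{j_-}]\ge1/12$.

Now $\beta_{j_+}-\beta_{j_-}$ is the sum, over $0\le i<L$ and $j_-\le j<j_+$, of
\[
T(ie_2,x_{j+1})+T((i+1)e_2,x_j)-T(ie_2,x_j)-T((i+1)e_2,x_{j+1}).
\]
When this term is positive, $\cD(ie_2,x_j;(i+1)e_2,x_{j+1})$ occurs, by the exchange argument of Lemma \ref{l:sigma}.
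That event has probability $p(x_{j-i})$, and $|j-i|\le2n$.
A union bound gives $L\sum_{|j|\le2n}p(x_j)\ge1/12$. \qed

\section{Proof of Item 2 of Theorem \ref{t:neighbor} and of Theorem \ref{t:same}}

In this section $\tau$ is not constant and satisfies \eqref{e:running} and \eqref{e:tail}.

\subsection{Some preliminary results}

We will extend two geodesics from the boundary of a ball to prescribed vertices near its centre.
The following deterministic lemma, proved in Appendix \ref{s:rails}, supplies extensions which admit almost no shortcut.

\begin{lemma}\label{l:rails}
Let $\delta\in(0,1)$ and $D\ge1$. The following holds for all large $k$.
Let $s\sim s'$ with $|s|,|s'|\le2$, and let $c\in\Z^d$ with $|c|\le1$.
Put $A=Q(0)$ and $A'=Q(0)\cup Q(c)$.
Let $y\ne y'$ be vertices of $\partial A'$, with $y'\notin A$ if $c\ne0$.
Then there are disjoint self-avoiding paths $\pi$ from $s$ to $y$ and $\pi'$ from $s'$ to $y'$, of length at most $2k$, with these properties.
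\begin{enumerate}
\item Let $\sigma$ be a path which ends at a vertex $w$ with $|w|\ge k$, and which makes $m$ steps along edges outside $\pi\cup\pi'$. Then
\begin{align*}
\len(\sigma)&\ge\len(\pi)+|w|-|y|-\delta m&&\text{if $\sigma$ starts at $s$},\\
\len(\sigma)&\ge\len(\pi')+|w-c|-k-\delta m&&\text{if $\sigma$ starts at $s'$}.
\end{align*}
\item Within distance $D$ of $s$, the set $\pi\cup\pi'$ is the straight line through $s$ and $s'$, without the edge $\{s,s'\}$.
\end{enumerate}
\end{lemma}

\paragraph{Constants.}
Let $r$ be the minimum of the support of $\tau$.
If $\tau$ is bounded, let $M$ be the maximum of the support.
Otherwise, let $M\ge r+2\kappa$ be a point of the support such that the support meets $(r,M)$.
If $\tau$ is integer-valued, let $G$ be the subgroup of $\Z$ generated by $2r$ and the numbers $v-r$, for $v$ in the support.
In that case we take $M$ so large that $2r$ and the $v-r$ with $v\le M$ already generate $G$.

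Fix $\delta\in(0,1/4]$ with $4r\delta\le M-r$.
The integer $D$ is chosen in Section \ref{s:tie} in terms of the preceding quantities; for Theorem \ref{t:neighbor}, $D=1$ will do.
Then fix $k>D+2$ as in Lemma \ref{l:rails}.
Finally fix $\epsilon\ge0$ such that
\[
g:=M-r-(2k+1)\epsilon\ge(M-r)/2
\]
and such that $\tau$ falls with positive probability in each of
\[
I_-=[r,r+\epsilon],\qquad I_0=[M-g,r+g],\qquad I_+=[M-\epsilon,M+\epsilon].
\]
If $r$ and $M$ are both atoms, we take $\epsilon=0$.
If not, the support meets $(r,M)$ and any small $\epsilon>0$ works.

\paragraph{Modifications.}
A $K$-modification is a Markov kernel on environments under which the image of $\P$ is at most $K\P$.
Constants multiply under composition.
Suppose that $J$ such kernels are given, and that almost every environment of an event $E$ is sent almost surely into an event $E'$ by at least one of them.
Summing over the kernels gives
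\begin{equation}\label{e:transfer}
\P[E]\le JK\,\P[E'].
\end{equation}
We use three kinds of modifications.
\begin{itemize}
\item[(M1)] Resample a given edge from the law of $\tau$ conditioned on a set $I$. Here $K=1/\P[\tau\in I]$.
\item[(M2)] Exchange the times of two given edges. Here $K=1$.
\item[(M3)] Let $f$ be an edge and $\theta^*$ a function of the other edge times. If $\tau(f)>\theta^*\ge\kappa$, resample $\tau(f)$ from the law conditioned on $(\theta^*-\kappa,\theta^*]$. Otherwise do nothing.
\end{itemize}
For (M3) one can take $K=2$, because \eqref{e:tail} gives $\P[\tau>t]\le\P[t-\kappa<\tau\le t]$ for $t\ge\kappa$.

A \emph{nested pair at $z$} is a pair consisting of $Q(a)$ and $Q(a)\cup Q(a')$, in either order, where $a\sim a'$ belong to $z+\square$.

\subsection{From nested pairs to neighbouring vertices}

\begin{prop}\label{p:neighbor}
There exists $C_3>0$ such that the following holds.
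Let $(A,A')$ be a nested pair at $z$, let $B,B'$ be finite non-empty sets disjoint from $A\cup A'$, and let $\{s,s'\}=\{z,z+e_2\}$. Then
\[
\P[(s,s';B,B')\text{ is split}]\ge C_3\,\P[(A,A';B,B')\text{ is split}].
\]
\end{prop}

\begin{proof}
After exchanging primed and unprimed letters if needed, and translating, we have $A=Q(0)$ and $A'=Q(0)\cup Q(c)$ with $|c|=1$ and $|s|,|s'|\le2$.
Note that
\[
A'\setminus A=\{|w|=k+1,\ w\cdot c\ge1\},\qquad\partial A'=(A'\setminus A)\cup\{|w|=k,\ w\cdot c\le0\}.
\]
Assume that $(A,A';B,B')$ is split, with geodesics $\gamma$ and $\gamma'$.
Removing initial segments, we may assume that $\gamma$ meets $A$, and $\gamma'$ meets $A'$, only at its first vertex.

\smallskip\noindent\emph{Step 1: the extensions.}
Let $y'$ be the first vertex of $\gamma'$.
If $y'\in A$, then $\gamma'\in\Gamma(A,B')$ and $(A,A;B,B')$ is split.
In that case we replace $A'$ by $A$ and $c$ by $0$.

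Let $y$ be the second vertex of $\gamma$ if this vertex lies in $A'\setminus A$, and the first vertex of $\gamma$ otherwise.
In all cases $y$ and $y'$ are distinct vertices of $\partial A'$.
Take $\pi,\pi'$ from Lemma \ref{l:rails}, and let $\pi_A,\pi_A'$ be these paths stopped when they first reach $\partial A$.

We apply Item 1 of that lemma, with $m=0$, to initial segments of $\pi$ and $\pi'$.
It shows that $\pi_A=\pi$ if $y\in A$, and that $\pi_A$ is $\pi$ without its last edge otherwise.
The same holds for $\pi'$, and $\pi'$ meets $\partial A'$ only at $y'$.
When $c\ne0$, we write $f=\{w',y'\}$ for the last edge of $\pi'$.

For $Z\in\{B,B'\}$, put $\theta_Z=T(A,Z)-T(A',Z)$.
By \eqref{e:split}, $0\le\theta_B\le\theta_{B'}$.

\smallskip\noindent\emph{Step 2: the new environment.}
If $c\ne0$, we first give $f$ a time $t$ such that
\begin{equation}\label{e:t}
\theta_{B'}-g\le t\le\max(\theta_{B'},r+g).
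\end{equation}
When $\theta_{B'}\le M$, it suffices to resample $f$ in $I_0$.
Suppose $\theta_{B'}>M$.
Let $\theta^*$ be the minimal time from $A$ to $B'$ without using $f$, minus $T(A',B')$.
It does not depend on $\tau(f)$, since both ends of $f$ are in $A'$.
The best path from $A$ to $B'$ which uses $f$ is $f$ followed by $\gamma'$, so $\theta_{B'}=\min(\tau(f),\theta^*)$.
In particular $\tau(f)>M$, so $\tau$ is unbounded and $\kappa\le g\le M<\theta^*$.
Then (M3) gives $t\in(\theta_{B'}-\kappa,\theta_{B'}]$, and \eqref{e:t} holds.
If $c=0$, there is no edge $f$ and we set $t=0$, which also satisfies \eqref{e:t}.

We then perform the following operations, in this order.
\begin{itemize}
\item If $y\notin A$, exchange the times of the first edge of $\gamma$ and the last edge of $\pi$. Both edges join $A$ to $y$.
\item If $c\ne0$, resample in $I_+$ each edge other than $f$ which joins $w'$ to $\Z^d\setminus A$ and has time less than $M-\epsilon$.
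\item Resample each edge with both ends in $A$: in $I_-$ if it belongs to $\pi\cup\pi'$, and in $I_+$ otherwise.
\end{itemize}
Call the result $\ot$, with passage times $\oT$.
Put $\ell=\ot(\pi_A)$ and $\ell'=\ot(\pi'_A)$.
Let $\overline\gamma$ be $\pi$ followed by the part of $\gamma$ after $y$, and let $\overline\gamma'$ be $\pi'$ followed by $\gamma'$.
These paths are self-avoiding. They are disjoint, except for a common last vertex if $B=B'$ is a singleton. Moreover
\begin{equation}\label{e:upper}
\ot(\overline\gamma)=\ell+T(A,B),\qquad\ot(\overline\gamma')=\ell'+t+T(A',B').
\end{equation}

\smallskip\noindent\emph{Step 3: the cost of leaving the extensions.}

\begin{claim}\label{c:gap}
Consider self-avoiding paths, stopped when they first reach the indicated set.
\begin{enumerate}
\item A path from $s$ to $\partial A$ other than $\pi_A$ has $\ot$-time at least $\ell+g$.
\item A path from $s'$ to $\partial A$ other than $\pi'_A$ has $\ot$-time at least $\ell'+g$.
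\item If $c\ne0$, a path from $s'$ to $\partial A'$ other than $\pi'$ has $\ot$-time at least $\ell'+r+g$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Let $l$ be the length of $\pi_A$, $\pi_A'$ or $\pi'$ respectively.
The path has $m\ge1$ edges outside $\pi\cup\pi'$.
By Lemma \ref{l:rails}, its length is at least $l-\lfloor\delta m\rfloor$.
The first of these $m$ edges has time at least $M-\epsilon$.
So do all the others, except possibly the last edge of the path in Item 3.
As every edge has time at least $r$, the path has time at least
\[
rl-r\lfloor\delta m\rfloor+\max(1,m-1)(M-r-\epsilon)\ge rl+M-r-\epsilon.
\]
For this inequality, note that if $\lfloor\delta m\rfloor\ge1$, then $m\ge4$ and $(m-2)(M-r-\epsilon)\ge m(M-r)/4\ge r\delta m$.
We conclude using $\ell\le r\len(\pi_A)+2k\epsilon$ and the same bound for $\ell'$.
\end{proof}

\noindent\emph{Step 4: the new geodesics.}
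Let $\sigma$ be a self-avoiding path from $s$ or $s'$ to $Z\in\{B,B'\}$.
Call \emph{tail} the part of $\sigma$ after its last visit to $A$.
Edges with no end in $A$ are unchanged.
If an edge other than $f$ joins $A$ to a vertex $w\notin A$, its new time is at least the smallest old time of an edge from $A$ to $w$.
Hence
\begin{equation}\label{e:rest}
\ot(\text{tail})\ge\begin{cases}t+T(A',Z)\ge T(A,Z)-g&\text{if the tail begins with }f,\\T(A,Z)&\text{otherwise},\end{cases}
\end{equation}
where we used \eqref{e:t} in the first line.

Suppose that $\sigma$ starts at $s$.
By Claim \ref{c:gap}, it spends time at least $\ell$ before its tail.
If the tail begins with $f$, this time is at least $\ell+g$.
Indeed, either $\sigma$ does not begin with $\pi_A$ and the claim applies, or it follows $\pi_A$ and later enters $\pi'_A$ through an edge other than $f$, whose time is at least $M-\epsilon\ge g$.
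With \eqref{e:rest}, we get
\begin{equation}\label{e:lower1}
\oT(s,Z)\ge\ell+T(A,Z).
\end{equation}

Suppose that $\sigma$ starts at $s'$.
By Item 2 of the claim and \eqref{e:rest}, $\ot(\sigma)\ge\ell'+T(A',Z)+\min(t,\theta_Z)$.
The claim also shows that $\sigma$ needs time at least $\ell'+\min(t,r+g)$ to reach $\partial A'$.
After its last visit to $A'$, it needs time at least $T(A',Z)$.
Taking the better of the two bounds,
\begin{equation}\label{e:lower2}
\oT(s',Z)\ge\ell'+T(A',Z)+\min\big(t,\max(\theta_Z,r+g)\big).
\end{equation}

For $Z=B'$, the minimum in \eqref{e:lower2} equals $t$ by \eqref{e:t}.
Comparing with \eqref{e:upper}, we see that $\overline\gamma$ and $\overline\gamma'$ are geodesics for $\ot$.
Furthermore,
\[
\oT(s,B')+\oT(s',B)-\oT(s,B)-\oT(s',B')\ge\theta_{B'}-\theta_B+\min\big(t,\max(\theta_B,r+g)\big)-t.
\]
If $t\le r+g$, the right-hand side is $\theta_{B'}-\theta_B\ge0$.
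If not, then $t\le\theta_{B'}$ and the right-hand side is at least $\theta_{B'}-\max(t,\theta_B)\ge0$.
Thus $(s,s';B,B')$ is split for $\ot$.

The kernel leading from $\tau$ to $\ot$ is determined by $c$, $y$, $y'$, the first edge of $\gamma$, the rule used for $f$, and the set of edges resampled at $w'$.
The number of possible kernels and their constants are bounded in terms of $d$ and the law of $\tau$.
So \eqref{e:transfer} gives the proposition.
\end{proof}

\subsection{From nested pairs to a single vertex}\label{s:tie}

\begin{prop}\label{p:same}
Assume that $\tau$ is integer-valued. There exists $C_4>0$ such that the following holds.
In the setting of Proposition \ref{p:neighbor}, if one of $B,B'$ is a ball $Q(b)$ or a singleton, then
\[
\P[(z,z;B,B')\text{ is split}]\ge C_4\,\P[(A,A';B,B')\text{ is split}].
\]
\end{prop}

\begin{proof}
We may assume $A\subset A'$.
We carry out the previous construction with $s=z$ and $s'=z+e_2$, and keep its notations.
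Now $\epsilon=0$, so the edges inside $A$ have time exactly $r$ on $\pi\cup\pi'$ and exactly $M$ elsewhere.

We first record an estimate.
Let $\sigma$ be a self-avoiding path from $s$ to $Z\in\{B,B'\}$ which uses $m$ edges outside $\pi\cup\pi'$ before it reaches $\partial A$.
By Lemma \ref{l:rails} and \eqref{e:rest},
\[
\ot(\sigma)\ge\ell+m(M-r)/2+T(A,Z)-M.
\]
On the other hand, $\ell'\le\ell+M$ by Claim \ref{c:gap}, and $t\le\theta_{B'}+M$.
So \eqref{e:upper} gives $\oT(s,Z)\le\ell+T(A,Z)+3M$. Therefore
\begin{equation}\label{e:excess}
\ot(\sigma)\ge\oT(s,Z)+m(M-r)/2-4M.
\end{equation}

\noindent\emph{Step 1: the delay to be created.}
Let $Z_0\in\{B,B'\}$ be a ball or a singleton, and set $\Delta=\oT(s,Z_0)-\oT(s',Z_0)$.
Then $|\Delta|\le M$. Since $(s,s';B,B')$ is split for $\ot$,
\begin{equation}\label{e:Delta}
\oT(s,B)-\oT(s',B)\le\Delta\le\oT(s,B')-\oT(s',B').
\end{equation}
Modulo $G$, a path has time $0$ if its length is even, and time $r$ if its length is odd.
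All vertices of $\partial Z_0$ have the same parity, so $\Delta\in r+G$.
We can thus write $\Delta=\alpha'-\alpha$, where $\alpha$ and $\alpha'-r$ are sums of terms equal to $2r$ or to $v-r$, with $v\le M$ in the support.
We fix such a decomposition for each of the finitely many possible values of $\Delta$.

\smallskip\noindent\emph{Step 2: the new environment.}
Let $U$ be the ball of radius $D$ around $s$.
In $U$, the paths $\pi$ and $\pi'$ lie on the line $s+\Z e_2$.
We slow down this line with two kinds of obstacles.
\begin{itemize}
\item An obstacle of delay $v-r$ occupies one edge of the line, and gives it the time $v$.
\item Obstacles of delay $2r$ are used only if $r>0$. Fix an integer $L$ with $L(M-r)\ge2r$. The obstacle occupies $3L$ consecutive edges of the line. The middle $L$ edges get time $M$. Their translates by $e_1$ get time $r$, and so do the two edges joining the ends of this translated segment to the line.
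\end{itemize}
Consider the two hyperplanes orthogonal to $e_2$ through the ends of an obstacle occupying $l$ edges.
Any path in $U$ from one to the other has time at least $rl$ plus the delay, and the obvious route along the obstacle attains this value.
For the first kind this holds because $v\le M$.
For the second kind it is clear if the path has at least $3L+2$ edges.
If it has fewer, it makes $3L$ forward steps and at most one sideways step.
Then, on one of the three thirds, all its forward steps have time $M$, and its time is at least $3Lr+L(M-r)$.

Give $\{s,s'\}$ the time $r$.
On disjoint segments, place obstacles of total delay $\alpha$ on $\pi$ and of total delay $\alpha'-r$ on $\pi'$.
Call the result $\widehat\tau$, with passage times $\widehat T$.
There are constants $D_0$ and $K_0$, independent of $D$ and $k$, such that these changes fit within distance $D_0$ of $s$ and alter the time of any self-avoiding path by at most $K_0$.
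We choose $D$ even and so large that
\[
D/2>D_0,\qquad D(M-r)/4>4M+2K_0,\qquad\text{and}\quad rD/2>MD_0\ \text{ if }r>0.
\]

\noindent\emph{Step 3: the new geodesics.}
Let us show that, for $Z\in\{B,B'\}$,
\begin{equation}\label{e:min}
\widehat T(s,Z)\ge\min\big(\alpha+\oT(s,Z),\ \alpha'+\oT(s',Z)\big).
\end{equation}
Let $\sigma$ be a geodesic from $s$ to $Z$ for $\widehat\tau$.
Then $\ot(\sigma)\le\oT(s,Z)+2K_0$.
By \eqref{e:excess}, $\sigma$ uses fewer than $D/2$ edges outside $\pi\cup\pi'$ before reaching $\partial A$.
So, before it leaves $U$, it visits a vertex $w$ of the line with $|w-s|\ge D/2$.

Cut the part of $\sigma$ before $w$ at its first visits to the hyperplanes which bound the obstacles between $s$ and $w$.
We find that its $\widehat\tau$-time is at least $\alpha+r|w-s|$ if $w\in\pi$, and at least $\alpha'+r|w-s'|$ if $w\in\pi'$.

The part of $\sigma$ after $w$ has $\widehat\tau$-time at least $\oT(w,Z)$.
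Indeed, if $r=0$, the only edge whose time was lowered is $\{s,s'\}$, and this part does not use it.
If $r>0$, this part does not come within distance $D_0$ of $s$, since such vertices can be reached from $s$ in time at most $MD_0<rD/2$.
Now \eqref{e:min} follows from the triangle inequality for $\oT$.

By \eqref{e:Delta}, the minimum in \eqref{e:min} equals its first term for $Z=B$ and its second term for $Z=B'$.
These values are the $\widehat\tau$-times of $\overline\gamma$ and of $(s,s')$ followed by $\overline\gamma'$, once both paths are routed along their obstacles.
The two resulting paths are therefore geodesics from $s$ to $B$ and to $B'$.
They share only $s$, and their last vertex if $B=B'$ is a singleton.
As \eqref{e:split} is trivial here, $(s,s;B,B')$ is split for $\widehat\tau$.
We passed from $\ot$ to $\widehat\tau$ by modifications (M1) from a fixed finite list, so \eqref{e:transfer} applies again.
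\end{proof}

\subsection{End of the proofs}

Let $F(x)$ be the event that $(A,A';B,B')$ is split for some nested pair $(A,A')$ at $0$ and some nested pair $(B,B')$ at $x$.
There is a bounded number of such quadruples.
For each of them and for $|x|$ large, apply Proposition \ref{p:neighbor} first at $0$ and then at $x$.
Do the same with Proposition \ref{p:same} when $\tau$ is integer-valued.
Its hypothesis holds both times: a nested pair contains a ball, and at the second application the target is $\{0\}$.
We obtain $C_5>0$ such that
\begin{equation}\label{e:pqF}
p(x)\ge C_5\,\P[F(x)],\qquad\text{and}\quad q(x)\ge C_5\,\P[F(x)]\ \text{ if $\tau$ is integer-valued}.
\end{equation}

\begin{proof}[Proof of Item 2 of Theorem \ref{t:neighbor} and Item 1 of Theorem \ref{t:same}]
Suppose that the event of Proposition \ref{p:winding} occurs.
Using \eqref{e:additive} in each pair, insert the union of the two balls between them.
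This gives nested pairs at $z$ and at $z+x$ for which $\Sigma\ne0$.
By Lemma \ref{l:sigma}, the translate of $F(x)$ by $z$ occurs.
By stationarity and a union bound over $z\in\Lambda_N$,
\[
\P[F(x)]\ge\frac1{2(2N+1)^2}.
\]
We conclude with \eqref{e:pqF}.
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem \ref{t:same}]
With $x_j=ne_1+je_2$, we now set
\[
\beta_j=T(Q(0),Q(x_j))-T(Q(e_2),Q(x_j)),\qquad\psi(j)=\E[T(Q(0),Q(x_j))].
\]
By \eqref{e:tail}, $\tau$ has finite moments of all orders.
Hence $\psi(j)=\E[T(0,x_j)]+O(1)=\mu(x_j)+o(n)$ for $j\in\{0,\pm2n\}$.
Since $\E[\beta_j]=\psi(j)-\psi(j-1)$, the telescoping of Section \ref{s:average} gives, for large $n$, indices $-2n<j_-<j_+\le2n$ with $\E[\beta_{j_+}-\beta_{j_-}]\ge2\mu_1/3$.

Each $|\beta_j|$ is at most the sum $V$ of the times of the edges inside $Q(0)\cup Q(e_2)$.
By the Cauchy--Schwarz inequality,
\[
\P[\beta_{j_+}\ne\beta_{j_-}]\ge\frac{\mu_1^2}{9\,\E[V^2]}.
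\]
On this event, $\beta_{j+1}\ne\beta_j$ for some $j\in[j_-,j_+)$, so $\Sigma(Q(0),Q(e_2);Q(x_j),Q(x_{j+1}))\ne0$.
As above, $F(x_j)$ then occurs.
Thus $\sum_{|j|\le2n}\P[F(x_j)]$ is bounded away from $0$, and \eqref{e:pqF} concludes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:rails}}\label{s:rails}

We write $\pi(i)$ for the vertex of index $i$ of a path.
A direction is one of the $2d$ unit vectors of $\Z^d$.
A pair $(\pi,\pi')$ of infinite paths is \emph{$\lambda$-good} if, for all $i,j\ge0$,
\[
|i-j|\le\lambda|\pi(i)-\pi(j)|,\qquad|i-j|\le\lambda|\pi'(i)-\pi'(j)|,\qquad|i-j|+1\le\lambda|\pi(i)-\pi'(j)|.
\]
Such paths are self-avoiding and disjoint.
A \emph{fork} is a quadruple $(a,a',u,u')$, where $a\sim a'$ and $u,u'$ are directions with $u\ne a'-a$ and $u'\ne a-a'$.

We first build the inner part of the paths.

\begin{claim}\label{c:inner}
Let $\lambda>1$, $D'\ge1$ and $s\sim s'$, and let $(a,a',u,u')$ be a fork.
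There are an integer $h$ and a $\lambda$-good pair starting from $(s,s')$ such that:
\begin{itemize}
\item the first $D'$ steps of $\pi$ equal $s-s'$, and those of $\pi'$ equal $s'-s$;
\item $\pi(h+i)=a+iu$ and $\pi'(h+i)=a'+iu'$ for all large $i$.
\end{itemize}
\end{claim}

\begin{proof}
Start with the two opposite rays from $s$ and $s'$, which form a $1$-good pair.
We change it finitely many times, each time far from the origin.

Suppose that the current pair is $\lambda_0$-good with $\lambda_0<\lambda$, and that its paths are eventually straight with directions $v\ne v'$.
Let $\nu$ be a direction orthogonal to $v$.
Keep $\pi$ up to a large index $L$, and continue it in one of two ways.
\begin{itemize}
\item A \emph{turn}, allowed if $\nu\ne v'$: all further steps equal $\nu$.
\item A \emph{shift}: one step equals $\nu$, and all further steps equal $v$.
\end{itemize}
Given $\lambda_1\in(\lambda_0,\lambda)$, the new pair is $\lambda_1$-good for $L$ large.
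To see this, let $i>L$; the terms $O(1)$ below do not depend on $L,i,j$.
We have $|\pi(i)-\pi'(j)|=i+j+O(1)$ for all $j$.
If $L/2\le j\le i$, then $|\pi(i)-\pi(j)|=i-j$.
If $j<L/2$, then $|\pi(i)-\pi(j)|=i-j+O(1)$ and $i-j>L/2$.
The required inequalities follow.
The same operations can be applied to $\pi'$.

Assume first that $u\ne u'$.
Join two directions when they are orthogonal. The resulting graph stays connected after any one vertex is deleted.
So turns can give either path any final direction other than that of the other path, and we can reach the final directions $(u,u')$.
Shifts then bring the paths onto the lines $a+\Z u$ and $a'+\Z u'$.
At this point $\pi(h+i)=a+iu$ and $\pi'(h'+i)=a'+iu'$ for some $h,h'$ and all large $i$.
Since $s\sim s'$ and $a\sim a'$, the integers $h$ and $h'$ have the same parity.
Two opposite shifts add $2$ to either of them, so we can make them equal.

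Assume now that $u=u'$. Then $u$ is orthogonal to $\zeta=a'-a$.
Apply the previous case to the fork $(a,a',-\zeta,\zeta)$, with a constant in $(1,\lambda)$.
Keep both paths up to index $h+L$ (part I).
Continue both with $L^2$ steps $u$ (part II).
Then let $\pi$ make $L$ steps $\zeta$ and $\pi'$ make $L$ steps $-\zeta$, after which all steps equal $u$ (part III).
The paths end as required, with $h+2L$ in place of $h$.
We check that they are $\lambda$-good for large $L$.
\begin{itemize}
\item A vertex of part I and a vertex of part II are treated as for a turn.
\item A vertex of part I and a vertex of part III are at distance at least $L^2-O(1)$. The difference of their indices exceeds this distance by at most $O(L)$.
\item In parts II and III, neither path makes two opposite steps, which settles pairs of vertices on the same path. For the others, write $\pi(i)=a+\eta u-\rho\zeta$ and $\pi'(j)=a'+\eta'u+\rho'\zeta$, with $\rho,\rho'\ge0$. Then $i-j=(\eta-\rho)-(\eta'-\rho')$, and the distance is $|\eta-\eta'|+\rho+\rho'+1\ge|i-j|+1$.\qedhere
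\end{itemize}
\end{proof}

We turn to the outer part. Let $c,y,y'$ be as in Lemma \ref{l:rails}, and set $k_1=\lfloor k/(4d)\rfloor$.

\begin{claim}\label{c:outer}
For $k$ large, there are a fork $(a,a',u,u')$ with $|a|,|a'|\le2$, and disjoint paths $\sigma$ from $a$ to $y$ and $\sigma'$ from $a'$ to $y'$, such that:
\begin{itemize}
\item $\sigma$ begins with $k_1$ steps $u$, and $\sigma'$ begins with $k_1$ steps $u'$;
\item along both paths, $|w|$ and $|w-c|$ increase by one at each step.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $c\ne0$ and $y\in A$, so that $y\cdot c\le0$ and $y'\cdot c\ge1$.
Take $a=0$ and $a'=c$.
Take shortest lattice paths from $a$ to $y$ and from $a'$ to $y'$, each of which begins with all its steps in its most frequent direction.
They lie in $\{w\cdot c\le0\}$ and $\{w\cdot c\ge1\}$ respectively.
As $|w|-|w-c|$ is constant on each of these half-spaces, they have the required properties.

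In the remaining cases, $|y-c|=|y'-c|=k$, and $|w|-|w-c|$ is constant along all shortest lattice paths from $c$ to $y$ or $y'$.
For a direction $\zeta$, let $Y(\zeta)$ and $Y'(\zeta)$ be the numbers of steps $\zeta$ in such paths.
As $y\ne y'$, there are directions $\zeta,\zeta^*$ with $Y(\zeta)<Y'(\zeta)$ and $Y'(\zeta^*)<Y(\zeta^*)$.
Then $Y(\zeta)+Y'(\zeta^*)<k$.
The conclusion is symmetric in $y$ and $y'$, so we may assume $Y(\zeta)\le k/2$.

Take $a=c$ and $a'=c+\zeta$.
Let $\sigma$ be a shortest path from $a$ to $y$ which begins with $k_1$ steps in one direction $u\ne\zeta$ and makes its steps $\zeta$ last.
Let $\sigma'$ be a shortest path from $a'$ to $y'$ which begins with $k_1$ steps in one direction $u'$ and then makes all its remaining steps $\zeta$.
Since $Y'(\zeta)>0$, we have $u'\ne-\zeta$, so $(a,a',u,u')$ is a fork.

Compare the vertices of the two paths at distance $i\in\{1,\dots,k\}$ from $c$.
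The coordinate $(w-c)\cdot\zeta$ is at most $\max(0,i-k+Y(\zeta))$ on $\sigma$.
It is at least $\min(Y'(\zeta),\max(1,i-k_1))$ on $\sigma'$.
The second number is strictly larger, because $Y'(\zeta)>Y(\zeta)$ and $k-Y(\zeta)>k_1$.
Hence the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rails}]
Apply Claim \ref{c:inner} to the fork of Claim \ref{c:outer}, with $\lambda=1+\delta$ and $D'=2D+2$.
There are finitely many possibilities for $(s,s')$ and for the fork.
So $h$ is bounded independently of $k$, and the last property in Claim \ref{c:inner} holds for $i\ge i_0$, with $i_0$ independent of $k$.
Take $k$ so large that $k_1>i_0$.
Keep the paths of Claim \ref{c:inner} up to index $h+k_1$, and continue them by $\pi(h+i)=\sigma(i)$ and $\pi'(h+i)=\sigma'(i)$.

Call a vertex \emph{outer} if it has index at least $h+i_0$ on one of the two paths, or if its norm is at least $k$.
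Any two vertices of $\pi\cup\pi'\cup\{|w|\ge k\}$ fall into one of three cases:
\begin{itemize}
\item[(i)] both are outer;
\item[(ii)] both lie on the paths, with indices at most $h+k_1$;
\item[(iii)] one has index less than $h+i_0$, hence bounded norm, and the other has norm at least $k_1$.
\end{itemize}
These cases show that, for large $k$, the paths are self-avoiding and disjoint.
Their lengths are $k+O(1)\le2k$.
As $\lambda<2$, goodness places the vertices of index between $D'$ and $h+k_1$ at distance more than $D$ from $s$.
Later vertices have norm at least $k_1$.
This proves Item 2.

For Item 1, define
\[
\phi(\pi(i))=i,\qquad\phi(\pi'(j))=j+|a'|-|a|,\qquad\phi(w)=|w|-|a|+h\ \text{ for outer }w.
\]
By Claim \ref{c:outer}, these formulas agree where they overlap.
We have $|\phi(v)-\phi(w)|\le\lambda|v-w|$ in all three cases.
This is clear in case (i).
In case (ii) it follows from goodness, since $|a'|-|a|=\pm1$.
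In case (iii), $|\phi(v)-\phi(w)|\le|v-w|+O(1)$ and $|v-w|\ge k_1-O(1)$, which suffices for large $k$.

Now cut a path from $s$ to $w$, with $|w|\ge k$, at its visits to $\pi\cup\pi'$.
Along an edge of $\pi\cup\pi'$, the function $\phi$ changes by one.
Along any other piece, it changes by at most $\lambda$ times the length of the piece.
So the length of the path, plus $\delta m$, is at least
\[
\phi(w)=\phi(y)+|w|-|y|=\len(\pi)+|w|-|y|.
\]
This is the first inequality.
The second is obtained in the same way from
\[
\phi'(\pi'(j))=j,\qquad\phi'(\pi(i))=i+|a-c|-|a'-c|,\qquad\phi'(w)=|w-c|-|a'-c|+h\ \text{ for outer }w,
\]
using $|y'-c|=k$.
\end{proof}

\end{document}
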